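# UNDECIDABILITY OF THE INCLUSION OF MAXIMAL DIVISORIAL SETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that Ishii's problem of describing the inclusions between maximal divisorial sets contains Hilbert's tenth problem. For $N\geq 16$, no algorithm decides, for divisorial valuations $v,v'$ over $X=\mathbb{C}^N$, whether $C_X(qv)\supset C_X(qv')$ holds for some $q$. This remains true when $v$ is fixed, $v'$ is toric, and the inequalities between values and between log discrepancies are satisfied. We also show that over $\mathbb{C}^3$ the inclusion is neither combinatorial nor invariant under scaling.

## 1. INTRODUCTION

Nash [17] asked whether the families of arcs through the singular locus of a variety are in bijection with its essential divisors. The answer is positive for surfaces [9] and for toric varieties [13], and negative in every dimension greater than two [3], [13]. In general, terminal valuations give such families [4]. The corresponding question for the contact loci of [8] is the embedded Nash problem [2].

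Ishii [12] attached to a divisorial valuation $v$ over $X$ its maximal divisorial set $C_X(v)$ in the arc space. She reduced these questions to a single one, now called the generalized Nash problem: translate the inclusion $C_X(v)\supset C_X(v')$ into a relation between $v$ and $v'$. The inclusion forces $v(g)\leq v'(g)$ for all regular functions $g$. The converse is true for toric valuations [11], but Ishii showed that it fails over $\mathbb{C}^2$. Fernández de Bobadilla, Pe Pereira and Popescu-Pampu [10] showed that it still fails when an inequality of log discrepancies is added. They also proved that, for prime divisors over the origin of $\mathbb{C}^2$, the inclusion depends only on the combinatorial type of the pair. In higher dimension, answers are known in the presence of a large group action [1], [6], [7].

We prove that the problem has no effective general solution, even on affine space.

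**Theorem.** *Let $N\geq16$ and $X=\mathbb{C}^N$, and let $S\subset\mathbb{N}$ be a recursively enumerable set. There are a divisorial valuation $v$ and a computable sequence of valuations $v_k$ ($k\gg0$), each toric in suitable coordinates, such that*
$$k\in S\iff C_X(qv)\supset C_X(qv_k)\ \text{ for some } q\geq1 .$$
*All these valuations are centered at the origin, and $v(g)\leq v_k(g)$ for all $k$ and all polynomials $g$.*

A single inclusion on $\mathbb{C}^N$ can be tested by elimination in a jet space. The theorem concerns criteria which, like the toric one, treat all multiples of two given divisors at once. It shows that no computable criterion in terms of linear inequalities and congruences exists, whatever invariants of the divisors are used. It also shows that no recursively enumerable system of obstructions can account for all pairs that fail to be included at every common multiple.

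The main step is a construction which turns an affine hypersurface $V$ into one valuation $v$, and each point $P\in V$ into a toric valuation $v_P$, so that the inclusions $C_X(qv)\supset C_X(qv_P)$ detect the polynomial curves on $V$ through $P$. The point is that the same $v$ works for curves of all degrees, although their behavior at infinity varies. The use of wedges goes back to Lejeune-Jalabert [16], and lines were first used to produce inclusions in [13]. For the arithmetic step we use Denef's encoding of the integers by a Pell equation [5], in the geometric form found in [14], [15], [18], together with Sun's theorem on eleven unknowns [19].

The second section contains the facts on arcs that we need. The third gives an example over $\mathbb{C}^3$, which shows the mechanism in its simplest form and shows that the combinatorial invariance of [10] does not extend to threefolds. The fourth gives the general construction, and the fifth proves the theorem.

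All varieties are defined over $\mathbb{C}$.

## 2. Maximal divisorial sets and wedges

**2.1.** Let $X=\mathbb{C}^N=\operatorname{Spec}A$. An *arc* over a field $K\supset\mathbb{C}$ is an element of $K[[\tau]]^N$, and $\operatorname{ord}$ denotes the order in $\tau$. We write $X_\infty$ for the arc space and $\psi_m:X_\infty\to X_m$ for the projection to the space of $m$-jets. For an ideal or a divisor, $\operatorname{Cont}^m$ and $\operatorname{Cont}^{\geq m}$ denote the sets of arcs with order of contact equal to $m$ and at least $m$, respectively.

An arc $\alpha$ along which no non-zero element of $A$ vanishes identically defines a valuation $v_\alpha(g)=\operatorname{ord}\alpha^*(g)$.

**Definition 2.2** ([12, Definition 2.8]). Let $v=q\operatorname{val}_E$, where $q\geq1$ and $E$ is a prime divisor over $X$. The *maximal divisorial set* $C_X(v)$ is the Zariski closure of $\{\alpha\in X_\infty\mid v_\alpha=v\}$.

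The following is a form of [12, Proposition 3.4].

**Proposition 2.3.** *Let $\varphi:Y\to X$ be a birational morphism from a non-singular variety, and let $E\subset Y$ be a non-singular prime divisor. Then*
$$C_X(q\operatorname{val}_E)=\overline{\varphi_\infty(\operatorname{Cont}^q(E))}.$$

*Proof.* An arc with valuation $q\operatorname{val}_E$ maps $\mathcal{O}_{Y,E}$ into $K[[\tau]]$, so it lifts to an element of $\operatorname{Cont}^q(E)$. Conversely, $\operatorname{Cont}^q(E)$ is irreducible, and its generic point has valuation $q\operatorname{val}_E$. □

**2.4.** Suppose that $A=\mathbb{C}[z_1,\ldots,z_N]$ and that $v'$ is the toric (monomial) valuation with positive integral weights $v'(z_i)$. Then, by [12, Example 2.10],
$$C_X(v')=\{\operatorname{ord}z_i\geq v'(z_i)\text{ for all }i\}.$$

A strict inclusion $C_X(v)\supsetneq C_X(v')$ has two standard consequences. The first is $v(g)\leq v'(g)$ for all $g\in A$, which we write $v|_A\leq v'|_A$ ([12, Lemma 3.11]). The second is $a(v)<a(v')$, where $a$ denotes the log discrepancy, because $a(v)$ is the codimension of $C_X(v)$ ([8]).

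**Definition 2.5.** A *wedge* over $K$ is an element $\Gamma\in K[[\sigma,\tau]]^N$. Its *special arc* is obtained by putting $\sigma=0$. Its *generic arc* is $\Gamma$ regarded as an arc over $K((\sigma))$.

A wedge is a morphism $\operatorname{Spec}K[[\sigma]]\to X_\infty$. Therefore every closed set containing the generic arc contains the special arc. We need the following converse.

**Lemma 2.6.** *Let $\Omega=\psi_m^{-1}(\Omega')$, where $\Omega'\subset X_m$ is locally closed. Then $\overline{\Omega}=\psi_m^{-1}(\overline{\Omega'})$. Every arc $\gamma\in\overline{\Omega}$ over $\mathbb{C}$ is the special arc of a wedge over $\mathbb{C}$ whose generic arc lies in $\Omega$.*

*Proof.* The first assertion holds because $X_\infty$ is the product of $X_m$ with an infinite dimensional affine space. For the second, choose a morphism $\operatorname{Spec}\mathbb{C}[[\sigma]]\to X_m$ sending the closed point to $\psi_m(\gamma)$ and the generic point into $\Omega'$. It gives the coefficients of $\tau^0,\ldots,\tau^m$ in the wedge. Take the remaining coefficients to be those of $\gamma$. □

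**Definition 2.7.** A *polynomial curve* of degree $d\geq1$ is a map $R(s)=P+c_1s+\cdots+c_ds^d$, where $P,c_i\in\mathbb{C}^n$ and $c_d\neq0$. We say that $R$ passes *through* $P=R(0)$, and call $c_d$ its *leading vector*. In particular, a polynomial curve is never constant.

From now on we put $O=\mathbb{C}[[\sigma,\tau]]$. The next lemma extracts a polynomial curve from a wedge.

**Lemma 2.8.** *Let $x=(x_1,\ldots,x_n)\in(\tau^{-q}O)^n$. Assume that $x\notin O^n$ and that $x|_{\sigma=0}$ is a constant vector $P\in\mathbb{C}^n$. Then there is a $\mathbb{C}$-algebra homomorphism*
$$\rho:O[x_1,\ldots,x_n]\longrightarrow\mathbb{C}[s]$$
*such that $\rho(g)=g(0,0)$ for $g\in O$, and $\rho(x)$ is a polynomial curve through $P$ of degree at most $q$.*

*Proof.* Write
$$x=P+\sum_{i\geq1,\ j\geq-q}c_{ij}\sigma^i\tau^j,\qquad c_{ij}\in\mathbb{C}^n .$$
Some $c_{ij}$ with $j<0$ is non-zero, and only finitely many negative $j$ occur. Hence the ratio $-j/i$, taken over the non-zero terms, attains a positive maximum. Write this maximum as $a/b$ in lowest terms.

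Give $\sigma$ the weight $a$ and $\tau$ the weight $b$. An element of $O[\tau^{-1}]$ has finitely many terms of each weight. The elements with no term of negative weight form a subring containing $O$ and the $x_i$. On this subring, taking the part of weight zero is a homomorphism. The monomials of weight zero are the powers of $s=\sigma^b/\tau^a$, so we obtain $\rho$.

By the choice of $a/b$, the vector $\rho(x)$ is not constant. Its constant term is $P$. If $s^l$ occurs in it, then $al\leq q$. □

## 3. An example over $\mathbb{C}^3$

In this section $X=\mathbb{C}^3$, $f=x_1^3+x_2^3+x_3^3$ and $V=\{f=1\}$.

**3.1 (Construction).** Let $Y\subset\mathbb{C}^4$ be the non-singular threefold $1+a_2^3+a_3^3=t^3g$. Map it birationally to $X$ by $x=(t,ta_2,ta_3)$, and let $w$ be the valuation of the non-singular prime divisor $\{t=0\}$.

This divisor is obtained by blowing up the origin and then, three times, the intersection of the newest exceptional divisor with the strict transform of $\{f=0\}$. In particular, permuting the coordinates gives the same valuation. Proposition 2.3, applied to the three resulting charts, shows that $C_X(qw)$ is the closure of
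$$\Omega_q=\{\min_i\operatorname{ord}x_i=q,\ \operatorname{ord}f\geq6q\}.$$

For $P\in V$, take linear coordinates on $X$ of which the last two vanish at $P$. Let $w_P$ be the toric valuation with weights $(2,5,5)$. By 2.4,
$$C_X(qw_P)=\{aP+\delta\mid \operatorname{ord}a\geq2q,\ \operatorname{ord}\delta_i\geq5q\ (i=1,2,3)\}.$$

**Theorem 3.2.** *For $P\in V$ the following hold:*

(i) *If $V$ contains a polynomial curve of degree $d$ through $P$, then $C_X(qw)\supset C_X(qw_P)$ for every multiple $q$ of $d$.*

(ii) *If $C_X(qw)\supset C_X(qw_P)$, then $V$ contains a polynomial curve of degree at most $q$ through $P$.*

(iii) *$C_X(w)\supset C_X(w_P)$ if and only if the point $[P]\in\mathbb{P}^2$ lies on one of the nine inflectional tangents of the cubic $\{f=0\}$.*

*Proof.* (i) Let $R$ be the curve, and let $aP+\delta$ be the generic point of $C_X(qw_P)$, so that $\operatorname{ord}a=2q$. Then
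$$\Gamma=aR(\sigma/\tau^{q/d})+\delta$$
is a wedge with special arc $aP+\delta$. The minimum of the orders of the coordinates of its generic arc is $q$. Since $f(R)=1$, the series $f(\Gamma)$ is the sum of $a^3$ and of terms involving $\delta$, and the latter have order at least $7q$. So the generic arc lies in $\Omega_q$.

(ii) The arc $\tau^{2q}P$ lies in $C_X(qw_P)$, and hence in $\overline{\Omega_q}$. Lemma 2.6 gives a wedge $\Gamma$ with this special arc such that
$$\Gamma\in(\tau^qO)^3\setminus(\tau^{q+1}O)^3,\qquad f(\Gamma)\in\tau^{6q}O .$$
Lemma 2.8 applies to $x=\Gamma/\tau^{2q}$. The element $f(x)$ belongs to $O$ and has constant term $f(P)=1$. Therefore $f(\rho(x))=1$.

(iii) By (i) and (ii), the inclusion holds if and only if $f(P+sc)\equiv1$ for some $c\neq0$. This says that $f(c)=0$ and that the line joining $[P]$ to $[c]$ meets the cubic only at $[c]$. □

**3.3.** After the origin is blown up, the remaining centers for $w$ lie over the cubic, and those for $w_P$ lie over the point $[P]$, which is off the cubic. Thus all the pairs $(w,w_P)$ are obtained by the same pattern of blow-ups. By (iii), the inclusion nevertheless depends on $P$. So the theorem of [10] on $\mathbb{C}^2$ has no analogue on $\mathbb{C}^3$.

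The inclusion is not invariant under scaling either. Mahler's identity
$$(9s^4)^3+(3s-9s^4)^3+(1-9s^3)^3=1,$$
with $s$ replaced by $s+1$, gives a curve of degree 4 through $P=(9,-6,-8)$. The inflectional tangents are the factors of the forms $x_i^3+x_j^3$ with $i\neq j$, and none of them passes through $[P]$. Hence
$$C_X(w)\not\supset C_X(w_P),\qquad C_X(4w)\supset C_X(4w_P).$$

## 4. Polynomial curves and contact loci

In the example, all polynomial curves meet infinity along one non-singular irreducible divisor, and $w$ is defined by that divisor. An arbitrary hypersurface has no such divisor. We create one by adding a variable $y$, which replaces $f=0$ by $f=hy$. The new equation is non-singular at infinity wherever $h\neq0$, and the order of $y$ is kept positive so that the original equation can be recovered from a wedge.

**4.1 (Construction).** Let $n\geq2$, let $f\in\mathbb{C}[x_1,\ldots,x_n]$ be non-constant, and put $V=\{f=0\}$. Fix a non-zero homogeneous polynomial $h$ of degree $D>\deg f$, and put $M=2D+1$.

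Let $X=\operatorname{Spec}A$, where $A=\mathbb{C}[t,\xi_1,\ldots,\xi_n,y]$. Define
$$F(t,\xi)=t^{2D}f(\xi/t^2),\qquad G=F(t,\xi)-h(\xi)\,y .$$
A monomial of degree $j$ in $f$ gives a monomial of degree $2D-j$ in $F$. So $F$ is a polynomial, and all its monomials have degree at least $D+1$.

Let $Y=\operatorname{Spec}\mathbb{C}[t,a_1,\ldots,a_n,b,h(a)^{-1}]$, and define $\varphi:Y\to X$ by
$$\xi=ta,\qquad y=\frac{F(t,ta)-t^Mb}{t^Dh(a)} .$$
The last expression belongs to $t\,\mathcal{O}(Y)$. The morphism $\varphi$ is birational, with inverse $a=\xi/t$, $b=G/t^M$. Let
$$E=\{t=0\}\subset Y,\qquad v=\operatorname{val}_E .$$
The center of $v$ on $X$ is the origin.

The formulas for $\varphi$ and its inverse show that $\varphi_\infty(\operatorname{Cont}^q(E))$ is the set
$$\Omega_q=\{\operatorname{ord}t=q,\quad\operatorname{ord}\xi_i\geq q,\quad\operatorname{ord}h(\xi)=qD,\quad\operatorname{ord}G\geq qM\}.$$
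Hence $C_X(qv)=\overline{\Omega_q}$, and every arc in $\Omega_q$ satisfies $\operatorname{ord}y\geq q$.

For $P\in V$, let $v_P$ be the toric valuation in the coordinates $t$, $\delta_i=\xi_i-P_it^2$, $y$ with weights
$$v_P(t)=1,\qquad v_P(\delta_i)=v_P(y)=D+1 .$$
The set $C_X(qv_P)$ contains the arc
$$\gamma_{P,q}=(\tau^q,\ \tau^{2q}P,\ 0).$$

**Theorem 4.2.** *For $P\in V$ the following hold:*

(i) *If $V$ contains a polynomial curve of degree $d$ through $P$ whose leading vector $c$ satisfies $h(c)\neq0$, then $C_X(qv)\supset C_X(qv_P)$ for every multiple $q$ of $d$.*

(ii) *If $\gamma_{P,q}\in C_X(qv)$, and in particular if $C_X(qv)\supset C_X(qv_P)$, then $V$ contains a polynomial curve of degree at most $q$ through $P$.*

(iii) *If $h$ is coprime to the homogeneous part of $f$ of top degree, then $v|_A\leq v_P|_A$.*

(iv) *$a(v_P)-a(v)=nD$.*

(v) *Let $\mathfrak{a}=(t^M,\xi_1^M,\ldots,\xi_n^M,G)$. Then $C_X(qv)$ is an irreducible component of $\operatorname{Cont}^{\geq qM}(\mathfrak{a})$ for every $q\geq1$.*

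The following lemma is used for (i) and (iii).

**Lemma 4.3.** *Let $K\supset\mathbb{C}$ be a field. Let $\eta\in K((\tau))^n$ satisfy $f(\eta)=0$ and*
$$\eta=c\,\tau^{-q}+(\text{terms of higher order}),\qquad q\geq1,\quad h(c)\neq0 .$$
*Let $t,\delta_1,\ldots,\delta_n,y\in K[[\tau]]$, where $t$ has order $q$ and the others have order at least $q(D+1)$. Then the arc $(t,\ t^2\eta+\delta,\ y)$ lies in $\Omega_q$.*

*Proof.* Put $\xi=t^2\eta+\delta$. Its coordinates have order at least $q$, and its coefficient of $\tau^q$ is a non-zero multiple of $c$. Hence $\operatorname{ord}h(\xi)=qD$, and
$$\operatorname{ord}(h(\xi)y)\geq qD+q(D+1)=qM .$$

We have $F(t,t^2\eta)=t^{2D}f(\eta)=0$. So $F(t,\xi)$ is a linear combination of monomials of degree at least $D+1$ in $t$, the $t^2\eta_i$ and the $\delta_i$, each containing some $\delta_i$. Such a monomial has order at least $q(D+1)+qD=qM$. Therefore $\operatorname{ord}G\geq qM$. □

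*Proof of Theorem 4.2.* (i) Let $R$ be the curve. The generic point of $C_X(qv_P)$ is an arc $(t,\ t^2P+\delta,\ y)$ over some field $K$, with $t,\delta,y$ as in Lemma 4.3. It is the special arc of the wedge
$$\big(t,\ \ t^2R(\sigma/\tau^{q/d})+\delta,\ \ y\big).$$
Apply Lemma 4.3 over $K((\sigma))$ to $\eta=R(\sigma/\tau^{q/d})$, whose leading term is $c\,\sigma^d\tau^{-q}$. It shows that the generic arc of this wedge lies in $\Omega_q$.

(ii) By Lemma 2.6 there is a wedge $(t,\xi,y)\in O^{n+2}$ with special arc $\gamma_{P,q}$ and generic arc in $\Omega_q$. Thus
$$t,\ \xi_i,\ y\in\tau^qO,\qquad G\in\tau^{qM}O,\qquad\xi\notin(\tau^{q+1}O)^n .$$
The element $t/\tau^q$ of $O$ restricts to $1$ on $\sigma=0$, so it is a unit. Put $x=\xi/t^2$ and $z=G/t^{2D}$. Then
$$x\in(\tau^{-q}O)^n\setminus O^n,\qquad x|_{\sigma=0}=P,\qquad z\in\tau^qO .$$
Dividing the definition of $G$ by $t^{2D}$ gives
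$$f(x)=h(x)\,y+z .$$
Let $\rho$ be the homomorphism of Lemma 2.8. As $y,z\in\tau O$, we have $\rho(y)=\rho(z)=0$. Hence $f(\rho(x))=0$, and $\rho(x)$ is the required curve.

(iii) Let $f_\infty$ be the top degree part of $f$. The set $\{f_\infty=h=0\}\subset\mathbb{P}^{n-1}$ has codimension two, or is empty. So there is an affine plane $\Pi\ni P$ whose line at infinity misses this set and is not contained in $\{f_\infty=0\}$.

Let $\eta:B\to V$ be the normalization of an irreducible component of the curve $V\cap\Pi$ through $P$, and choose $b_0\in B$ with $\eta(b_0)=P$. For a non-zero $g\in A$, expand
$$g(t,\ t^2\eta+\delta,\ y)=\sum_{\mathbf m}g_{\mathbf m}\cdot\mathbf m,\qquad g_{\mathbf m}\in\mathcal{O}(B).$$
Here $\mathbf m$ runs over the monomials in the variables $t,\delta_i,y$. Let $|\mathbf m|$ be the weight of $\mathbf m$ for the weights $1,D+1,\ldots,D+1$. By definition,
$$v_P(g)=\min\{|\mathbf m|\ :\ g_{\mathbf m}(b_0)\neq0\}.$$
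It is therefore enough to show that $g_{\mathbf m}=0$ whenever $|\mathbf m|<v(g)$.

Take a place at infinity of $B$, with local parameter $\tau$. There $\eta=c\,\tau^{-e}+\cdots$ with $e\geq1$ and $c\neq0$. The point $[c]$ lies on the line at infinity of $\Pi$ and satisfies $f_\infty(c)=0$, so $h(c)\neq0$. Substitute
$$t=t^0\tau^e,\qquad\delta_i=\delta^0_i\tau^{e(D+1)},\qquad y=y^0\tau^{e(D+1)},$$
where $t^0,\delta^0_i,y^0$ are independent indeterminates. By Lemma 4.3 the resulting arc lies in $\Omega_e$. It thus lifts to $Y$, where $g$ is divisible by $t^{v(g)}$, and so $g$ has order at least $e\,v(g)$ along it.

Distinct monomials in $t^0,\delta^0_i,y^0$ are linearly independent over $\mathbb{C}$. It follows that
$$\operatorname{ord}g_{\mathbf m}+e|\mathbf m|\geq e\,v(g)\quad\text{for every }\mathbf m .$$
If $|\mathbf m|<v(g)$, then $g_{\mathbf m}$ is regular on $B$ and vanishes at every place at infinity. Hence $g_{\mathbf m}=0$.

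(iv) The Jacobian of $\varphi$ is $-t^{\,n+M-D}/h(a)$, so $a(v)=n+D+2$. On the other hand, $a(v_P)$ is the sum of the weights, namely $1+(n+1)(D+1)$.

(v) The set $\Omega_q$ is irreducible. Inside $\operatorname{Cont}^{\geq qM}(\mathfrak{a})$ it is defined by the open conditions $\operatorname{ord}t\leq q$ and $\operatorname{ord}h(\xi)\leq qD$. So its closure is an irreducible component. □

## 5. Undecidability over $\mathbb{C}^{16}$

We use the following refinement of the theorem of Davis, Putnam, Robinson and Matiyasevich.

**Theorem 5.1** (Sun [19, Theorem 1.1 (ii) and (1.5)]). *Let $S\subset\mathbb{N}$ be recursively enumerable and let $r\geq11$. There is a polynomial $p$ with integer coefficients such that, for $k\in\mathbb{N}$,*
$$k\in S\iff p(k,z_1,\ldots,z_r)=0\ \text{ for some }z_1,\ldots,z_r\in\mathbb{Z}.$$

The reference gives $r=11$, and one adds dummy unknowns for larger $r$.

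For $l\in\mathbb{Z}$, define $T_l,U_l\in\mathbb{Z}[u]$ by
$$T_l+U_l\sqrt{u^2-1}=\big(u+\sqrt{u^2-1}\big)^l .$$
Then $T_l^2-(u^2-1)U_l^2=1$, and

$$(5.1.1)\qquad U_l(1)=l,\qquad T_l(0)+\sqrt{-1}\,U_l(0)=(\sqrt{-1})^l .$$

The next lemma is known ([5], [15], [18]). We include the short proof.

**Lemma 5.2.** *Let $u,\lambda,\mu\in\mathbb{C}[s]$ satisfy $\lambda^2-(u^2-1)\mu^2=1$, with $u$ non-constant. Then $(\lambda,\mu)=\pm(T_l(u),U_l(u))$ for some $l\in\mathbb{Z}$.*

*Proof.* Let $\omega\in\mathbb{C}((1/s))$ be the square root of $u^2-1$ having the same leading term as $u$. The elements $e=\lambda+\mu\omega$ coming from solutions form a multiplicative group. We have $e^{-1}=\lambda-\mu\omega$, so $e$ determines $(\lambda,\mu)$.

If $\mu\neq0$, then $e-e^{-1}=2\mu\omega$ has degree at least $\deg u$, and hence $|\deg e|\geq\deg u$. Now $\deg(u+\omega)=\deg u$. After multiplying $e$ by a power of $u+\omega$, we may assume that $0\leq\deg e<\deg u$. Then $\mu=0$ and $e=\pm1$. □

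**Proposition 5.3.** *Let $S\subset\mathbb{N}$ be recursively enumerable and let $n\geq14$. There are a hypersurface $V\subset\mathbb{C}^n$ and a morphism $\mathbb{C}^*\to V$, $k\mapsto P_k$, both defined over $\mathbb{Q}$, such that the following hold for all sufficiently large integers $k$:*

(i) *If $k\in S$, then $V$ contains a polynomial curve through $P_k$ with rational coefficients.*

(ii) *If $k\notin S$, then $V$ contains no polynomial curve through $P_k$.*

*Proof.* Put $r=n-3$ and take $p$ as in Theorem 5.1. In $\mathbb{C}^{2r+4}$, with coordinates $u,\kappa,\kappa',\lambda_i,\mu_i,\zeta$ ($1\leq i\leq r$), consider the equations
$$\kappa\kappa'=1,\qquad\lambda_i^2-(u^2-1)\mu_i^2=1\quad(1\leq i\leq r),$$
$$p\Big(\kappa,\frac{\mu_1-1}{4},\ldots,\frac{\mu_r-1}{4}\Big)=(u-1)\zeta .$$
The set of solutions with $u^2\neq1$ is smooth over $\{u^2\neq1\}\times\mathbb{C}^*$, with fibers isomorphic to $(\mathbb{C}^*)^r$. It is therefore non-singular and irreducible, of dimension $r+2$. Let $W$ be its closure. For $k\in\mathbb{C}^*$, let $Q_k$ be the non-singular point of $W$ given by
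$$u=0,\quad\kappa=k,\quad\kappa'=1/k,\quad\lambda_i=0,\quad\mu_i=1,\quad\zeta=-p(k,0,\ldots,0).$$
We first prove (i) and (ii) for $W$ and $Q_k$, for every integer $k\geq1$.

Suppose that $k\in S$, say $p(k,z_1,\ldots,z_r)=0$ with $z_i\in\mathbb{Z}$. Put $l_i=4z_i+1$ and
$$u=s,\quad\kappa=k,\quad\kappa'=1/k,\quad\lambda_i=T_{l_i}(s),\quad\mu_i=U_{l_i}(s).$$
By (5.1.1), the left-hand side of the last equation vanishes at $s=1$, so that equation defines $\zeta\in\mathbb{Q}[s]$. Again by (5.1.1), the resulting polynomial curve in $W$ takes the value $Q_k$ at $s=0$.

Conversely, take a polynomial curve in $W$ through $Q_k$. Along it $\kappa$ and $\kappa'$ are units of $\mathbb{C}[s]$, so they are constant.

Suppose that $u$ is constant. Then $u=0$, and the elements $\lambda_i\pm\sqrt{-1}\mu_i$ are units. Hence $\lambda_i$, $\mu_i$ and then $\zeta$ are constant, which is impossible.

So $u$ is non-constant, and Lemma 5.2 gives
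$$(\lambda_i,\mu_i)=\varepsilon_i\big(T_{l_i}(u),U_{l_i}(u)\big),\qquad\varepsilon_i=\pm1 .$$
Evaluating at $s=0$, we get $\varepsilon_i(\sqrt{-1})^{l_i}=\sqrt{-1}$, and hence $\varepsilon_il_i\equiv1\pmod 4$. At a root of $u-1$ we have $\mu_i=\varepsilon_il_i$. The last equation then gives an integral zero of $p(k,\cdot)$, so $k\in S$.

It remains to pass to a hypersurface. In the hyperplane at infinity of $\mathbb{C}^{2r+4}$, let $\Sigma$ be the closure of the set of directions of the lines joining $Q_1$ to the other points of $W$. It has dimension at most $r+2$. It contains the points at infinity of $W$ and the tangent directions of $W$ at $Q_1$. Choose a linear projection $\pi:\mathbb{C}^{2r+4}\to\mathbb{C}^{r+3}$, defined over $\mathbb{Q}$, whose center misses $\Sigma$. This is possible because the center has codimension $r+3$ in the hyperplane at infinity.

Then $\pi|_W$ is finite, and its fiber over $\pi(Q_1)$ is the reduced point $Q_1$. So $V=\pi(W)$ is a hypersurface, and by Nakayama's lemma $W\to V$ is an isomorphism over an open neighborhood $V^\circ$ of $\pi(Q_1)$. Put $P_k=\pi(Q_k)$. Then $P_k\in V^\circ$ for all but finitely many $k$.

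A polynomial curve in $W$ maps to a polynomial curve in $V$, since $\pi|_W$ is finite. Conversely, a polynomial curve in $V$ through $P_k\in V^\circ$ lifts to $W$ near $s=0$, with value $Q_k$ at $s=0$. The lift extends to the whole line because $\pi|_W$ is finite and the line is normal. □

**Theorem 5.4.** *Let $N\geq16$ and $X=\mathbb{C}^N=\operatorname{Spec}A$, and let $S\subset\mathbb{N}$ be recursively enumerable. There are a divisorial valuation $v$ and valuations $v_k$ ($k\gg0$), all centered at the origin and defined over $\mathbb{Q}$, with the following properties:*

(i) *$v_k$ is toric, with weights independent of $k$, in a system of coordinates whose coefficients are fixed Laurent polynomials in $k$.*

(ii) *$v|_A\leq v_k|_A$ and $a(v)<a(v_k)$ for every $k$.*

(iii) *If $k\in S$, then $C_X(qv)\supset C_X(qv_k)$ for every sufficiently divisible $q$.*

(iv) *If $k\notin S$, then $C_X(qv)\not\supset C_X(qv_k)$ for every $q\geq1$.*

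*Proof.* Put $n=N-2$, and take $V=\{f=0\}$ and $P_k$ from Proposition 5.3, with $f\in\mathbb{Q}[x_1,\ldots,x_n]$.

The forms $\sum c_ix_i^2$ with positive integers $c_i$ are irreducible, and infinitely many of them are pairwise non-proportional. Choose one which does not divide the top degree part of $f$, and let $h$ be a power of it of degree $D>\deg f$. Let $v$ and $v_k=v_{P_k}$ be the valuations of Construction 4.1.

Then (i) holds by construction, and (ii) follows from Theorem 4.2 (iii) and (iv). The form $h$ has no non-zero real zero, so (iii) follows from Proposition 5.3 (i) and Theorem 4.2 (i). Finally, (iv) follows from Proposition 5.3 (ii) and Theorem 4.2 (ii). □

**Corollary 5.5.** *In Theorem 5.4, let $S$ be non-recursive. Then the following hold:*

(i) *The set of $k$ such that $C_X(qv)\not\supset C_X(qv_k)$ for all $q$ is not recursively enumerable. In particular, no algorithm decides whether the inclusion holds for some $q$.*

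(ii) *No algorithm produces from $k$ a description of*
$$\{(i,j)\in\mathbb{Z}_{>0}^2\mid C_X(iv)\supset C_X(jv_k)\}$$
*as a Boolean combination of linear inequalities and congruences.*

(iii) *For $k\in S$, the least $q$ with $C_X(qv)\supset C_X(qv_k)$ is not bounded by any computable function of $k$.*

(iv) *There is one ideal $\mathfrak{a}\subset A$ such that $C_X(qv)$ is an irreducible component of $\operatorname{Cont}^{\geq qM}(\mathfrak{a})$ for every $q$, and no algorithm decides from $k$ whether this component contains the arc $\gamma_{P_k,q}$ for some $q$.*

*Proof.* Up to finitely many elements, the set in (i) is the complement of $S$. That complement is not recursively enumerable.

From a description as in (ii) one could decide whether the set meets the diagonal, which contradicts (i).

For (iii), note that by 2.4 and Lemma 2.6 both $C_X(qv)$ and $C_X(qv_k)$ are inverse images of closed subsets of $X_{qM}$. These subsets can be computed from $k$ and $q$ by elimination over $\mathbb{Q}$. So each single inclusion is decidable, and a computable bound on $q$ would decide $S$.

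For (iv), take $\mathfrak{a}$ from Theorem 4.2 (v). If $k\in S$, then $\gamma_{P_k,q}\in C_X(qv_k)\subset C_X(qv)$ for some $q$. If $k\notin S$, then $\gamma_{P_k,q}\notin C_X(qv)$ for every $q$, by Theorem 4.2 (ii). □

**5.6.** In [10] the generalized Nash problem is stated for prime divisors, without multiplicities. The result applies to that form as well. On $X\times\mathbb{C}$, extend $qv$ and $qv_k$ monomially by giving the new coordinate $z$ the value 1. The extensions have value group $\mathbb{Z}$, so they are the valuations of prime divisors $E_q$ and $E'_{k,q}$ over the origin.

Their maximal divisorial sets are the products of $C_X(qv)$ and $C_X(qv_k)$ with $\operatorname{Cont}^{\geq1}(z)$. Indeed, each product contains every arc with the given valuation, and its generic point has that valuation. Hence, over $\mathbb{C}^{17}$, it is undecidable whether the maximal divisorial set of $E_q$ contains that of $E'_{k,q}$ for some $q$.

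The number 16 comes from the eleven unknowns in Theorem 5.1, and we do not know the least dimension in which Corollary 5.5 holds. Over $\mathbb{C}^3$, by Theorem 3.2, the problem already includes deciding whether a given point of the surface $x_1^3+x_2^3+x_3^3=1$ lies on a polynomial curve.
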